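\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{G(n,p)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\emb}{\operatorname{emb}}

\title{\vspace{-0.7cm}Sharp universality in random graphs for growing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph $\cH(n,\Delta)$-universal if all graphs with at most $n$ vertices and maximum degree at most $\Delta$ appear in it. Known methods for proving that $\Gnp$ is universal lose either a factor in $p$ or a factor of two in $\Delta$. We avoid both losses when $\Delta$ is large. For any constant $\eps>0$ and any $\Delta=\Delta(n)\ge3$, we show that $\Gnp$ is asymptotically almost surely $\cH((1-\eps)n,\Delta)$-universal if $np^{(\Delta+1)/2}\gg\Delta^{14}\log^2n$, and $\cH(n,\Delta)$-universal if $np^{(\Delta+3)/2}\gg\Delta^{14}\log^2n$. In particular, almost every $n$-vertex graph contains all $n$-vertex graphs of maximum degree $(2-o(1))\log_2n$, which is best possible. It also follows that for $\Delta\gg\sqrt{\log n}$ the sparsest $\cH(n,\Delta)$-universal graph has $(\frac12+o(1))n^{2-2/\Delta}$ edges.
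\end{abstract}

\section{Introduction}

A graph is \emph{universal} for a family $\cH$, or $\cH$-universal, if each graph in $\cH$ is isomorphic to one of its subgraphs. We are concerned with the family $\cH(n,\Delta)$ of graphs having at most $n$ vertices and maximum degree at most $\Delta$. For fixed $\Delta\ge3$, Alon and Capalbo~\cite{AC} proved that the least number of edges in an $\cH(n,\Delta)$-universal graph has order $n^{2-2/\Delta}$.

Much effort has gone into deciding how close the binomial random graph $\Gnp$ comes to this bound. For fixed $\Delta$ and $\eps>0$, Alon, Capalbo, Kohayakawa, R\"odl, Ruci\'nski and Szemer\'edi~\cite{ACKRRS} proved that $p\ge C(\log n/n)^{1/\Delta}$ makes $\Gnp$ universal for $\cH((1-\eps)n,\Delta)$ asymptotically almost surely (a.a.s.), that is, with probability tending to one. Dellamonica, Kohayakawa, R\"odl and Ruci\'nski~\cite{DKRR} obtained the same bound for spanning graphs. Conlon, Ferber, Nenadov and \v Skori\'c~\cite{CFNS}, whose work is our starting point, improved the exponent to $1/(\Delta-1)$ in the almost-spanning case, and Ferber and Nenadov~\cite{FN} reached $1/(\Delta-1/2)$ in the spanning case. Disjoint copies of $K_{\Delta+1}$ show that the exponent cannot exceed $2/(\Delta+1)$, and Ferber, Kronenberg and Luh~\cite{FKL} conjectured that they are the worst case. Recently, Campos, Morris, Morris and Riordan~\cite{CMMR} used hypergraph containers to prove spanning universality for $p\ge n^{-2/(\Delta+2)+\eps}$.

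All of these results concern fixed $\Delta$, and they leave a basic question unanswered: for which $\Delta$ is $G(n,1/2)$ universal for $\cH(n,\Delta)$? Embedding one vertex at a time, as in~\cite{ACKRRS, AF, FNP}, requires sets of about $\Delta$ vertices to have common neighbours, and so stops near $\Delta=\log_2n$. Container arguments give away at least a constant factor in $p$, which cannot be afforded here. On the other hand, $G(n,1/2)$ has cliques of order close to $2\log_2n$, and a second moment theorem of Riordan~\cite{R} shows that any \emph{one} graph of maximum degree $(2-\eps)\log_2n$ is likely to appear.

Our main result holds uniformly in $\Delta$ and closes this gap.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$ be a constant and let $\Delta=\Delta(n)\ge3$ be an integer.
\begin{enumerate}[(a)]
\item If $np^{(\Delta+1)/2}\gg\Delta^{14}\log^2n$, then $\Gnp$ is a.a.s.\ $\cH((1-\eps)n,\Delta)$-universal.
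\item If $np^{(\Delta+3)/2}\gg\Delta^{14}\log^2n$, then $\Gnp$ is a.a.s.\ $\cH(n,\Delta)$-universal.
\end{enumerate}
\end{theorem}

If $np^{(\Delta+1)/2}\ll1$, then a.a.s.\ only $o(n)$ vertices lie in copies of $K_{\Delta+1}$. Part (a) therefore locates the threshold for almost-spanning universality to within a factor of $(\Delta\log n)^{O(1/\Delta)}$. This gives the optimal exponent for fixed $\Delta$, and the factor tends to one as soon as $\Delta\gg\log\log n$. For fixed $\Delta$, part (b) is slightly weaker than the result of~\cite{CMMR}. For growing $\Delta$, it is asymptotically sharp.

\begin{corollary}\label{cor:degree}
Suppose that $\min\{p,1-p\}=n^{-o(1)}$. Then a.a.s.\ the largest $\Delta$ for which $\Gnp$ is $\cH(n,\Delta)$-universal equals $(2+o(1))\log_{1/p}n$. If $p$ is constant, it equals $2\log_{1/p}n-\Theta(\log\log n)$.
\end{corollary}

Thus the clique number is, to first order, the only obstruction to universality. The special case of a disjoint union of cliques already contains Bollob\'as's theorem~\cite{B} on the chromatic number of dense random graphs. Moreover, for large $\Delta$ no other host graph does better than a random one, so we obtain an asymptotic formula in the problem studied by Alon and Capalbo.

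\begin{corollary}\label{cor:edges}
If $\Delta\gg\sqrt{\log n}$, then the minimum number of edges in an $\cH(n,\Delta)$-universal graph is $(\frac12+o(1))n^{2-2/\Delta}$.
\end{corollary}

We deduce Theorem~\ref{thm:main}(b) from a counting result. Let $\emb(H,G)$ be the number of embeddings of $H$ into $G$ and, following Riordan, let
\[
\gamma(H):=\max\Big\{\frac{e(F)}{v(F)-2}\;:\;F\subseteq H,\ v(F)\ge3\Big\}.
\]
Riordan's theorem says that, under mild side conditions, a given $H\in\cH(n,\Delta)$ a.a.s.\ appears in $\Gnp$ once $np^{\gamma(H)}\gg\Delta^4$. Under a similar hypothesis, we show that all such graphs appear at once, each about as often as the number of edges of the host predicts.

\begin{theorem}\label{thm:count}
Let $\Delta=\Delta(n)\ge1$ and $\gamma=\gamma(n)\ge2$, and suppose that $np^\gamma\gg\Delta^{14}\log^2n$. Then $G\sim\Gnp$ a.a.s.\ satisfies
\[
\emb(H,G)=(1+o(1))\,n!\prod_{i=0}^{e(H)-1}\frac{e(G)-i}{\binom n2-i}>0
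\]
uniformly over all $n$-vertex graphs $H$ with maximum degree at most $\Delta$ and $\gamma(H)\le\gamma$.
\end{theorem}

For example, if $d\ge3$ then a $d$-degenerate graph on $v\ge3$ vertices has at most $3+d(v-3)\le d(v-2)$ edges. Hence $p\gg(\Delta^{14}\log^2n/n)^{1/d}$ suffices for universality for the $d$-degenerate members of $\cH(n,\Delta)$. For fixed $\Delta$, the bound in~\cite{CMMR} is $n^{-1/d+\eps}$.

Our proofs never construct an embedding. We expand $\emb(H,G)$ into signed subgraph counts of $G$, in the spirit of Janson~\cite{J}, and group the terms by spanning forests using an identity of Penrose~\cite{P}. We then prove a high moment bound for each group. It plays the role of Bonami's hypercontractive inequality~\cite{Bon}, but its loss is exponential in the number of vertices involved, not the number of edges. This is what makes the results sharp. Finally, we multiply the expansion by a factor which cancels its large terms. The inductions on ratios used to control this cancellation are standard in the theory of partition functions; see~\cite{HL, SS}.

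\subsection{Notation}

Graphs have their vertices in $[n]:=\{1,\dots,n\}$, and $N:=\binom n2$. We often identify a graph with its edge set. In particular, forests have no isolated vertices, trees have at least one edge, and the empty set is a forest. For a forest $T$, set
\[
\Lambda(T):=\prod_{v\in V(T)}\deg_T(v)!\qquad\text{and}\qquad\kappa(T):=\ell+k/2,
\]
where $k$ is the number of components with exactly one edge and $\ell$ is the number of other components.

We say that real weights $(a_f)$ on the pairs $f\subseteq[n]$ are \emph{$D$-bounded} if $\sum_{v\ne u}|a_{uv}|\le D$ for every $u$, and we put $a(F):=\prod_{f\in F}a_f$. The symbol $\E_\varphi$ denotes the average over all permutations $\varphi$ of $[n]$. We assume $0<p<1$ and, for $G\sim\Gnp$, define
\[
\xi_f:=\begin{cases}b:=(1-p)/p&\text{if }f\in G,\\-1&\text{if }f\notin G.\end{cases}
\]
These variables are independent, with mean $0$ and variance $b$. Logarithms are natural unless a base is shown, $x\gg y$ and $y\ll x$ mean that $x/y\to\infty$, and $n$ is always sufficiently large.

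\section{Tools and preliminaries}

We begin with three deterministic lemmas. We then prove the one property of $\Gnp$ on which the proofs rest.

\subsection{Expansions over forests}

Let $\Gamma$ be a graph whose edges are linearly ordered. For a forest $T\subseteq\Gamma$, let $R(T)$ consist of those $f\in\Gamma\setminus T$ whose endpoints are joined in $T$ by a path of edges smaller than $f$. Note that $R(T)$ is the union of the sets $R(T')$ over the components $T'$ of $T$. The following is a form of Penrose's identity~\cite{P}.

\begin{lemma}\label{lem:penrose}
For any numbers $(y_f)_{f\in\Gamma}$,
\[
\prod_{f\in\Gamma}(1+y_f)=\sum_{T\subseteq\Gamma\text{ a forest}}\ \prod_{f\in T}y_f\prod_{f\in R(T)}(1+y_f).
\]
\end{lemma}
\begin{proof}
The left-hand side is $\sum_{F\subseteq\Gamma}\prod_{f\in F}y_f$. Scan the edges of $F$ in increasing order, keeping an edge unless it closes a cycle with those already kept. The outcome is $T$ if and only if $T\subseteq F\subseteq T\cup R(T)$. Grouping the sets $F$ by outcome gives the identity.
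\end{proof}

\begin{lemma}\label{lem:forests}
Let $(a_f)$ be $D$-bounded.
\begin{enumerate}[(i)]
\item The sum of $|a(T)|\Lambda(T)$ over all trees with $t$ edges containing a given vertex is at most $(8D)^t$.
\item The sum of $|a(T)|\Lambda(T)$ over all forests with $t$ edges and $\ell$ components is at most $(16D)^tn^\ell/\ell!$.
\end{enumerate}
\end{lemma}
\begin{proof}
Root $T$ at the given vertex. The children of all vertices can be ordered in at least $\prod_v(\deg_T(v)-1)!\ge2^{-t}\Lambda(T)$ ways, where we used $d\le2^{d-1}$. There are at most $4^t$ rooted plane trees with $t$ edges, and the labellings of each one with a prescribed root have total absolute weight at most $D^t$. This proves (i). For (ii), order the components, choose their sizes in at most $2^t$ ways and a vertex in each in at most $n^\ell$ ways, and apply (i).
\end{proof}

\subsection{Cancellation among matchings}

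The next lemma is needed only for spanning graphs. It shows that when the weights sum to zero, a sum over matchings is roughly the square root of its trivial bound.

\begin{lemma}\label{lem:matchings}
Let $(a_f)$ be $D$-bounded with $\sum_fa_f=0$. For every $A\subseteq[n]$ and $k\ge0$, the sum of $a(M)$ over all matchings $M$ with $k$ edges in $[n]\setminus A$ has absolute value at most
\[
e^{|A|+k}(4D)^k(n^k/k!)^{1/2}.
\]
\end{lemma}
\begin{proof}
We may assume that $1\le k\le n$. For $U\subseteq[n]$, let $\Phi_U(z):=\sum_Ma(M)z^{|M|}$, summed over all matchings in $U$. Fix a complex number $z$ with $\tau:=D|z|=\frac14\sqrt{k/n}\le\frac14$. For $u\in U$, the ratio $g(U,u):=\Phi_U(z)/\Phi_{U-u}(z)$ satisfies
\[
g(U,u)=1+z\sum_{v\in U-u}\frac{a_{uv}}{g(U-u,v)}.
\]
By induction on $|U|$, all these ratios are defined and $|g(U,u)-1|\le2\tau$. Hence $|1/g(U-u,v)-1|\le4\tau$, and so $g(U,u)$ is within $4\tau^2$ of $1+z\sum_{v\in U-u}a_{uv}$. As $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$, we get
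\[
|g(U,u)|\le\exp\Big(\operatorname{Re}(z)\sum_{v\in U-u}a_{uv}+6\tau^2\Big).
\]
Now take $U=[n]\setminus A$ and delete its vertices one at a time. Since the weights sum to zero, $|\sum_{f\subseteq U}a_f|\le D|A|$. Multiplying the bounds gives $|\Phi_U(z)|\le\exp(\tau|A|+6\tau^2n)\le e^{|A|+k}$. By Cauchy's estimate, the coefficient of $z^k$ is at most $e^{|A|+k}(4D)^k(n/k)^{k/2}$ in absolute value, and $k^k\ge k!$.
\end{proof}

\subsection{Signed counts in random graphs}

Throughout this subsection, $\Delta\ge1$ is an integer and $\lambda\gg\Delta^{14}\log^2n$. The following definition describes the terms which Lemma~\ref{lem:penrose} will produce.

\begin{definition}\label{def:pattern}
A \emph{pattern of size $t\ge1$} is a tuple $P=(T,S,L,\theta,\sigma)$, where $T$ is a forest with $t$ edges, $T$, $S$ and $L$ are disjoint sets of pairs, every pair in $S\cup L$ has both ends in the same component of $T$, and
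\begin{enumerate}[(i)]
\item $S$ has maximum degree at most $\Delta$,
\item $0\le\theta\le2\Delta p/\sqrt{n\lambda}$ and $1/n\le\sigma\le1$, and
\item every connected $F\subseteq T\cup S$ with $v\ge2$ vertices satisfies
\[
v(T)\,n^{-v}p^{-e(F)}\le\sigma^{\min\{v-1,2\}}\lambda^{-(v-1)/2}.
\]
\end{enumerate}
The \emph{signed count} of $P$ in $G$ is
\[
X_P:=\E_\varphi\prod_{f\in T}\xi_{\varphi(f)}\prod_{f\in S}(1+\xi_{\varphi(f)})\prod_{f\in L}(1-\theta\xi_{\varphi(f)}).
\]
\end{definition}

Relabelling the vertices of a pattern does not change its signed count. We will show that all the signed counts we need are small at the same time.

\begin{lemma}\label{lem:signed}
There is $\delta=o(1/\Delta)$ such that the following holds. If a family $\cP$ contains at most $n^{6\Delta t}$ patterns of size $t$ for each $t\ge1$, then $G\sim\Gnp$ a.a.s.\ satisfies
\[
|X_P|\le\Lambda(T)\,\sigma^{\kappa(T)}\delta^{e(T)}\qquad\text{for all }P=(T,S,L,\theta,\sigma)\in\cP.
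\]
\end{lemma}

This will follow from a moment estimate. Let $r$ be the least even integer with $r\ge8\Delta\log n$, and set
\[
\mu:=120\,r\Delta^4/\sqrt\lambda=o(\Delta^{-2}).
\]

\begin{lemma}\label{lem:moment}
Every pattern $P=(T,S,L,\theta,\sigma)$ of size $t$ satisfies
\[
\E[X_P^r]\le\Big(\Lambda(T)\,\sigma^{\kappa(T)}(60\sqrt\mu)^t\Big)^r.
\]
\end{lemma}
\begin{proof}
Put $s:=v(T)$, $J:=T\cup S$ and $\eta:=r\theta/p$. Then
\[
s\le2t,\qquad e(J)\le2\Delta t,\qquad|L|\le s^2/2\le tn\qquad\text{and}\qquad\eta\le\mu/\sqrt n.
\]
In particular, $(1+\theta)^r\le2$ and $0\le1-\theta\xi_f\le1+\theta$.

Write $X_P^r$ as an average over independent uniformly random permutations $\varphi_1,\dots,\varphi_r$. We first fix these and take the expectation over $G$, which is a product $\Pi=\prod_fE_f$ over all pairs $f\subseteq[n]$. If $f$ lies in $\alpha$ of the sets $\varphi_i(T)$, in $\beta$ of the sets $\varphi_i(S)$ and in $j$ of the sets $\varphi_i(L)$, then $j\le r$ and
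\[
E_f=\E\big[\xi_f^\alpha(1+\xi_f)^\beta(1-\theta\xi_f)^j\big].
\]
There are four cases.
\begin{itemize}
\item If $\alpha=\beta=0$, then $0\le E_f\le\E[e^{-j\theta\xi_f}]\le\exp(j^2\theta^2/p)$, because $|j\theta\xi_f|\le1$. The values of $j$ sum to at most $r|L|$, so these factors have product at most $\exp(|L|\eta^2)\le e^t\le2^{rt}$.
\item If $\beta\ge1$, then $E_f=p^{1-\beta}b^\alpha(1-\theta b)^j$, so $0\le E_f\le p^{1-\alpha-\beta}$.
\item If $\beta=0$ and $\alpha\ge2$, then $|E_f|\le p^{1-\alpha}+2\le4p^{1-\alpha}$.
\item If $\beta=0$ and $\alpha=1$, then $|E_f|=(1-p)\big((1+\theta)^j-(1-\theta b)^j\big)\le2j\theta/p\le2\eta$.
\end{itemize}
At most $rt$ pairs fall under the last two cases. Crucially, nothing is lost in the second case, which may occur far more often.

Let $O_i$ be the set of $f\in J$ with $\varphi_i(f)\in\bigcup_{i'<i}\varphi_{i'}(J)$. Define $O_i'$ in the same way using $i'>i$, and let $U_i:=T\setminus(O_i\cup O_i')$. The sum of $\alpha+\beta-1$ over all pairs with $\alpha+\beta\ge1$ equals
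\[
x:=\sum_i|O_i|=\sum_i|O_i'|,
\]
and the fourth case occurs exactly $\sum_i|U_i|$ times. Therefore, with the convention $0^0=1$,
\begin{equation}\label{eq:Pi}
|\Pi|\le8^{rt}p^{-x}\prod_i\eta^{|U_i|}.
\end{equation}

For a set of edges $O\subseteq J$, define
\[
w(O):=\prod_F\sigma^{\min\{v(F)-1,2\}}\mu^{v(F)-1},
\]
where $F$ runs over the components of $O$, isolated vertices being ignored.

\begin{claim}\label{claim:overlap}
Let $B$ be a graph on $[n]$ with at most $2r\Delta t$ edges and let $O:=\{f\in J:\varphi(f)\in B\}$. Then $\E_\varphi\big[p^{-|O|}/w(O)\big]\le e^{2t}\Lambda(T)$.
\end{claim}
\begin{proof}
Let $Q$ be a maximal forest in $O$, and suppose that it has $q$ edges and $c$ components. Applying Definition~\ref{def:pattern}(iii) to each component of $O$ gives
\begin{equation}\label{eq:Q1}
p^{-|O|}/w(O)\le n^{v(Q)}s^{-c}(\mu\sqrt\lambda)^{-q}.
\end{equation}

Now fix any forest $Q\subseteq J$ with $q$ edges and $c$ components. An automorphism of $Q$ is specified by the image of one root in each component and, moving away from the roots, a bijection between the neighbourhoods of each vertex and its image. So $Q$ has at most $s^c\Lambda(Q)$ automorphisms. If a vertex $v$ meets $d_1$ edges of $Q\cap T$ and $d_2\le\Delta$ edges of $Q\cap S$, then
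\[
(d_1+d_2)!\le2^{d_1+d_2}d_1!\,d_2!\le(2\Delta)^{d_1+d_2}\deg_T(v)!.
\]
Hence $\Lambda(Q)\le(2\Delta)^{2q}\Lambda(T)$. Since $n(n-1)\cdots(n-v+1)\ge(n/e)^v$ for $v\le n$, and $v(Q)\le2q$, we obtain
\begin{equation}\label{eq:Q2}
\Pr[\varphi(Q)\subseteq B]\le\binom{2r\Delta t}{q}s^c\Lambda(T)(4e^2\Delta^2)^qn^{-v(Q)}.
\end{equation}
The choice of $\mu$ gives $4e^2\Delta^2/(\mu\sqrt\lambda)\le1/(4r\Delta^2)$. Multiplying \eqref{eq:Q1} by \eqref{eq:Q2} and summing over $Q$, we see that the expectation is at most
\[
\Lambda(T)\sum_{q\ge0}\binom{2\Delta t}{q}\binom{2r\Delta t}{q}(4r\Delta^2)^{-q}\le\Lambda(T)\sum_{q\ge0}\Big(\frac{t^q}{q!}\Big)^2\le e^{2t}\Lambda(T).\qedhere
\]
\end{proof}

Next we show that, for every $i$,
\begin{equation}\label{eq:cover}
w(O_i)\,w(O_i')\,\eta^{2|U_i|}\le\sigma^{2\kappa(T)}\mu^t.
\end{equation}
Call the components of $O_i$, the components of $O_i'$ and the individual edges of $U_i$ \emph{pieces}. Since $\eta^2\le\mu^2/n\le\sigma\mu$, a piece with $v$ vertices contributes at most $\sigma^{\min\{v-1,2\}}\mu^{v-1}$ to the left-hand side. The pieces cover $T$ and each contains at most $v-1$ of its edges, so the total exponent of $\mu$ is at least $t$. Each piece lies within the vertex set of one component of $T$. Every component contains a piece, and a component with at least two edges contains either two pieces or a piece with at least three vertices. So the total exponent of $\sigma$ is at least $2\kappa(T)$. As $\sigma,\mu\le1$, this proves \eqref{eq:cover}.

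Finally, let $Y:=\prod_ip^{-|O_i|}/w(O_i)$ and $Y':=\prod_ip^{-|O_i'|}/w(O_i')$. By \eqref{eq:Pi} and \eqref{eq:cover},
\[
|\Pi|\le\big(8^t\sigma^{\kappa(T)}\mu^{t/2}\big)^r\sqrt{YY'}.
\]
Reveal $\varphi_1,\dots,\varphi_r$ in this order, applying Claim~\ref{claim:overlap} to $\varphi_i$ with $B=\bigcup_{i'<i}\varphi_{i'}(J)$. This gives $\E[Y]\le(e^{2t}\Lambda(T))^r$. The reverse order gives the same bound for $\E[Y']$. The lemma follows, as $\sqrt{YY'}\le(Y+Y')/2$ and $8e^2<60$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signed}]
Take $\delta:=60e\sqrt\mu=o(1/\Delta)$. By Lemma~\ref{lem:moment} and Markov's inequality, a pattern of size $t$ violates the bound with probability at most $e^{-rt}\le n^{-8\Delta t}$. The probability that some member of $\cP$ does so is at most $\sum_{t\ge1}n^{-2\Delta t}=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The product $\prod_{f\in H}(1+\xi_{\varphi(f)})$ vanishes unless $\varphi$ embeds $H$ into $G$. To show that $G$ contains $H$, it is therefore enough to multiply this product by any function of $\varphi$ and show that the result has non-zero average. We choose the multiplier so that, after expanding into signed counts, the constant term $1$ outweighs all the others. In the almost-spanning case the multiplier lives on the unused vertices. In the spanning case it lives on the non-edges of $H$.

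\subsection{Almost-spanning graphs}

Here we prove part (a). Let $\lambda:=np^{(\Delta+1)/2}$.

\vspace{3mm}
\noindent
\textbf{Preparing the graph $G$.} A graph $F$ with $v\ge2$ vertices and maximum degree at most $\Delta$ has at most $\min\{\binom v2,\Delta v/2\}\le(\Delta+1)(v-1)/2$ edges, and so $n^{1-v}p^{-e(F)}\le\lambda^{-(v-1)}$. Thus $(T,S,\emptyset,0,1)$ is a pattern whenever $T$ is a non-empty forest, $S$ is a set of further pairs within components of $T$, and $T\cup S$ has maximum degree at most $\Delta$. Write $X_{T,S}$ for its signed count.

If $e(T)=t$ then $|S|\le\Delta t$, so there are at most $n^{2t+2\Delta t}$ such patterns of size $t$. By Lemma~\ref{lem:signed}, a.a.s.\ all of them satisfy
\begin{equation}\label{eq:small}
|X_{T,S}|\le\Lambda(T)\,\delta^{e(T)},
\end{equation}
where $\delta=o(1/\Delta)$. Fix a graph $G$ with this property.

\vspace{3mm}
\noindent
\textbf{Preparing the graph $H$.} Let $H\in\cH((1-\eps)n,\Delta)$, with $V(H)\subseteq[n]$, and order its edges arbitrarily. For each tree $T\subseteq H$, introduce a variable $x_T$ of degree $e(T)$. For $U\subseteq V(H)$, let
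\[
Z_U:=\sum_{F\subseteq H[U]\text{ a forest}}\ \prod_{T\text{ a component of }F}x_T,
\]
and put $Z:=Z_{V(H)}$. These polynomials have constant term $1$, so they are invertible as formal power series.

Let $\rho:=\eps/(64\Delta)$. For a power series $A$, let $\|A\|$ be the value obtained by replacing each coefficient with its absolute value and each $x_T$ with $\Lambda(T)\rho^{e(T)}$. This norm is submultiplicative. If $A$ has constant term $1$ and $\|A-1\|<1$, then the geometric series gives $\|A^{-1}\|\le1/(1-\|A-1\|)$.

\begin{claim}\label{claim:inverse}
$\|Z\|\,\|Z^{-1}\|\le e^{3\eps n/2}$.
\end{claim}
\begin{proof}
We show by induction on $|U|$ that $\|Z_U/Z_{U-u}-1\|\le\eps/2$ for all $u\in U$. Splitting according to the component containing $u$, we have
\[
\frac{Z_U}{Z_{U-u}}-1=\sum_{\substack{T\subseteq H[U]\text{ a tree}\\u\in V(T)}}x_T\,\frac{Z_{U\setminus V(T)}}{Z_{U-u}}.
\]
The last quotient is a product of $e(T)$ inverses of ratios covered by the induction hypothesis, so its norm is at most $2^{e(T)}$. By Lemma~\ref{lem:forests}(i), applied to the indicator of $H$, the right-hand side has norm at most $\sum_{t\ge1}(16\Delta\rho)^t\le\eps/2$.

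Since $Z$ is a product of at most $n$ such ratios, $\|Z\|\,\|Z^{-1}\|\le\big(\frac{1+\eps/2}{1-\eps/2}\big)^n\le e^{3\eps n/2}$.
\end{proof}

Let $Z^*$ be the sum of the terms of $Z^{-1}$ of degree at most $\eps n/2$. Then every monomial of $ZZ^*-1$ has degree greater than $\eps n/2$, and
\begin{equation}\label{eq:norm}
\|ZZ^*-1\|\le\|ZZ^*\|\le e^{3\eps n/2}.
\end{equation}

\vspace{3mm}
\noindent
\textbf{Finding $H$ in $G$.} Consider a monomial $y=x_{T_1}\cdots x_{T_j}$, with repetitions allowed, such that $\sum_iv(T_i)\le n$. Place vertex-disjoint copies of $(T_1,R(T_1)),\dots,(T_j,R(T_j))$ in $[n]$, let $(T,S)$ be their union, and define $\cL(y):=X_{T,S}$. This does not depend on the placement. Set $\cL(1):=1$ and extend $\cL$ linearly.

If $y$ is a monomial of $Z^*$, then $\sum_iv(T_i)\le2\sum_ie(T_i)\le\eps n$, so we can place $(T,S)$ outside $V(H)$. Thus $\cL(Zy)$ is defined and, by Lemma~\ref{lem:penrose},
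\[
\cL(Zy)=\E_\varphi\prod_{f\in H}(1+\xi_{\varphi(f)})\prod_{f\in T}\xi_{\varphi(f)}\prod_{f\in S}(1+\xi_{\varphi(f)}).
\]
Suppose that $G$ contains no copy of $H$. Then the first product is zero for every $\varphi$, and so $\cL(ZZ^*)=0$. But $\delta/\rho=o(1)$, so \eqref{eq:small} and \eqref{eq:norm} give
\[
1=|\cL(ZZ^*-1)|\le(\delta/\rho)^{\eps n/2}\,\|ZZ^*-1\|\le(e^3\delta/\rho)^{\eps n/2}<1.
\]
This contradiction proves Theorem~\ref{thm:main}(a).

\subsection{Spanning graphs}

If $\Delta\ge3$, every $H\in\cH(n,\Delta)$ has $\gamma(H)\le(\Delta+3)/2$. Indeed, for a subgraph on $v$ vertices the ratio defining $\gamma(H)$ is at most $\frac{v+1}2+\frac1{v-2}\le\frac{\Delta+3}2$ if $3\le v\le\Delta+1$, and at most $\frac{\Delta v}{2(v-2)}\le\frac{\Delta+2}2$ otherwise. Thus part (b) follows from Theorem~\ref{thm:count}, which we now prove. Let $\lambda:=np^\gamma$ and note that $np^2\ge\lambda$.

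\vspace{3mm}
\noindent
\textbf{Preparing the graph $H$.} Let $H$ be a graph on $[n]$ as in Theorem~\ref{thm:count}, with $m\le\Delta n/2$ edges. Set
\[
\theta:=\frac m{N-m}\le\frac{2\Delta}n\qquad\text{and}\qquad a_f:=\begin{cases}1&\text{if }f\in H,\\-\theta&\text{if }f\notin H.\end{cases}
\]
These weights are $3\Delta$-bounded and sum to zero. Order the edges of $K_n$ by listing the edges of $H$ first and the other pairs afterwards, each group lexicographically. For a non-empty forest $T\subseteq K_n$, let
\[
P(H,T):=\big(T,\ R(T)\cap H,\ R(T)\setminus H,\ \theta,\ \sqrt{v(T)}/n\big).
\]

\begin{claim}
$P(H,T)$ is a pattern.
\end{claim}
\begin{proof}
Write $P(H,T)=(T,S,L,\theta,\sigma)$. Condition (i) is clear, and (ii) follows from $p\ge\sqrt{\lambda/n}$.

For (iii), we first check that every connected $F\subseteq T\cup S$ with $v\ge3$ vertices has at most $\gamma(v-2)$ edges. If $F$ is a tree, this holds because $\gamma\ge2$. Suppose that it is not. By the choice of ordering, the ends of any edge of $S$ are joined by a path in $T\cap H$, so every edge of $T\setminus H$ is a bridge of $T\cup S$. Deleting the $j$ such edges of $F$ leaves components $F_0,\dots,F_j\subseteq H$, one of which, say $F_0$, has at least three vertices. Now $e(F_0)\le\gamma(v(F_0)-2)$ and $e(F_i)+1\le\gamma v(F_i)$ for $i\ge1$, and summing gives $e(F)\le\gamma(v-2)$.

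For $v\ge3$, it follows that $v(T)n^{-v}p^{-e(F)}\le\sigma^2\lambda^{-(v-2)}\le\sigma^2\lambda^{-(v-1)/2}$. For $v=2$, the left-hand side equals $\sigma^2/p\le\sigma/\sqrt{np^2}\le\sigma\lambda^{-1/2}$.
\end{proof}

\vspace{3mm}
\noindent
\textbf{Preparing the graph $G$.} The pattern $P(H,T)$ is determined by $T$, $H[V(T)]$ and $m$. As $H$ and $T$ vary, we therefore obtain at most $n^{2t}\cdot n^{2\Delta t}\cdot n^2\le n^{6\Delta t}$ patterns of size $t$. Let $G$ satisfy the conclusion of Lemma~\ref{lem:signed} for this family, and also
\[
e(G)=(1+\zeta)pN\qquad\text{with}\qquad|\zeta|\le\frac{\log n}{n\sqrt p}.
\]
By Lemma~\ref{lem:signed} and Chebyshev's inequality, $\Gnp$ a.a.s.\ has both properties. We will evaluate
\[
W:=\E_\varphi\prod_{f\in K_n}(1+a_f\xi_{\varphi(f)})
\]
in two ways. All estimates below are uniform in $H$.

\vspace{3mm}
\noindent
\textbf{Phase I: Showing that $W=1+o(1)$.} By Lemma~\ref{lem:penrose},
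\begin{equation}\label{eq:W}
W-1=\sum_{T\ne\emptyset}a(T)X_{P(H,T)}.
\end{equation}
Write each forest as $T=T_0\cup M$, where $M$ is the matching formed by its single-edge components. Since $R(T)=R(T_0)$, the signed count $X_{P(H,T)}$ depends only on $T_0$ and $|M|$.

Consider the terms of \eqref{eq:W} in which $e(T)=t$, $|M|=k$ and $T_0$ has $\ell$ components. In all of them, $v(T_0)\le2(t-k)$ and $v(T)$ equals $s:=t+k+\ell\le2t$. We first sum over $M$ using Lemma~\ref{lem:matchings} with $A=V(T_0)$, and then over $T_0$ using Lemma~\ref{lem:forests}(ii). The sum of these terms has absolute value at most
\begin{align*}
&\frac{n^\ell}{\ell!}(48\Delta)^{t-k}\cdot e^{2t}(12\Delta)^k\Big(\frac{n^k}{k!}\Big)^{1/2}\cdot\Big(\frac{\sqrt s}n\Big)^{\ell+k/2}\delta^t\\
&\qquad\le\frac{(\sqrt s)^\ell}{\ell!}\Big(\frac{(\sqrt s)^k}{k!}\Big)^{1/2}(48e^2\Delta\delta)^t\le(48e^5\Delta\delta)^t,
\end{align*}
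where we used $(\sqrt s)^j/j!\le e^{\sqrt s}\le e^{2t}$. For each $t$ there are at most $(t+1)^2\le4^t$ choices of $k$ and $\ell$. Since $\Delta\delta=o(1)$,
\[
|W-1|\le\sum_{t\ge1}(192e^5\Delta\delta)^t=o(1).
\]
In particular, $W\ne0$, which already shows that $G$ contains $H$.

\vspace{3mm}
\noindent
\textbf{Phase II: Counting the embeddings.} The product defining $W$ is zero unless $\varphi$ is an embedding of $H$, in which case it equals
\[
c:=p^{-m}(1-\theta b)^{e(G)-m}(1+\theta)^{N-e(G)}.
\]
Hence $\emb(H,G)=n!\,W/c=(1+o(1))\,n!/c$. It remains to compare $1/c$ with the product in the theorem.

Each of $m\zeta^2$, $\Delta^2\zeta/p$ and $\Delta^3/(np^2)$ is $o(1)$, and $\theta=(1+O(\Delta/n))m/N$. Moreover,
\begin{align*}
(e(G)-m)b-(N-e(G))&=N\zeta-mb,\\
(e(G)-m)b^2+(N-e(G))&=Nb+O(N|\zeta|/p+m/p^2).
\end{align*}
Expanding the logarithms to second order therefore gives
\[
-\log c=m\log p+\theta(N\zeta-mb)+\frac{\theta^2Nb}2+o(1)=m\log p+m\zeta-\frac{bm^2}{2N}+o(1).
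\]
Similarly,
\[
\sum_{i=0}^{m-1}\log\frac{e(G)-i}{N-i}=m\log\frac{e(G)}N-\frac{m^2}2\Big(\frac1{e(G)}-\frac1N\Big)+o(1)=m\log p+m\zeta-\frac{bm^2}{2N}+o(1).
\]
This proves Theorem~\ref{thm:count}, and with it Theorem~\ref{thm:main}(b).

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Let $h:=\log_{1/p}n$. By assumption, $h\to\infty$ and $h\le(\log n)/(1-p)=n^{o(1)}$. Take
\[
\Delta:=\big\lfloor2\log_{1/p}\big(n/(h\log n)^{14}\big)\big\rfloor-3.
\]
Then $\Delta\le2h$ and $np^{(\Delta+3)/2}\ge(h\log n)^{14}\gg\Delta^{14}\log^2n$, so Theorem~\ref{thm:main}(b) applies.

Conversely, let $k:=\lceil2\log_{1/p}(3n/h)\rceil+1\ge h$. The expected number of copies of $K_k$ is at most $(enp^{(k-1)/2}/k)^k\le(e/3)^k=o(1)$, so a.a.s.\ $\Gnp$ is not $\cH(n,k-1)$-universal. Both $\Delta$ and $k$ equal $(2+o(1))h$, and for constant $p$ both equal $2h-\Theta(\log\log n)$.
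\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
The minimum is non-decreasing in $\Delta$ and at most $\binom n2$, so we may assume that $\Delta\le\log^2n$. Theorem~\ref{thm:main}(b) applies with
\[
p:=\Big(\frac{\log^{31}n}n\Big)^{2/(\Delta+3)}=n^{-2/\Delta}\exp\Big(O\Big(\frac{\log n}{\Delta^2}+\frac{\log\log n}\Delta\Big)\Big)=(1+o(1))n^{-2/\Delta},
\]
and a.a.s.\ $\Gnp$ has $(1+o(1))pN$ edges. This gives the upper bound.

For the lower bound we use the usual counting argument. Decreasing $n$ by one if necessary, assume that $n$ is even, and let $m:=\Delta n/2$. McKay and Wormald~\cite{MW} showed that for $1\le\Delta\ll\sqrt n$ the number of $\Delta$-regular graphs on $[n]$ is
\[
\frac{(2m)!}{m!\,2^m(\Delta!)^n}\,e^{O(\Delta^2)}.
\]
By Stirling's formula, in our range this is at least $(en/\Delta)^m\Delta^{-n}$. Non-isomorphic graphs occupy different sets of $m$ edges in a universal graph $G$. Therefore
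\[
\Big(\frac{en}\Delta\Big)^m(\Delta n)^{-n}\le\binom{e(G)}m\le\Big(\frac{2e}{\Delta n}\cdot e(G)\Big)^m,
\]
and so $e(G)\ge\frac12n^2(\Delta n)^{-2/\Delta}=(\frac12-o(1))n^{2-2/\Delta}$.
\end{proof}

\section{Concluding remarks}

For spanning graphs of fixed degree, our method falls short of the exponent $2/(\Delta+1)$. The weights on the non-edges of $H$ cancel only single-edge components, whereas near $p=n^{-2/(\Delta+1)}$ one must also cancel components such as $K_{\Delta+1}$. In the almost-spanning case the unused vertices do this for us.

We have not optimized the factor $\Delta^{14}$. It is the reason why Corollary~\ref{cor:degree} requires $1-p=n^{-o(1)}$ and does not identify the constant in the second term. Two questions suggest themselves. Is $G(n,1/2)$ a.a.s.\ $\cH(n,\Delta)$-universal for $\Delta=2\log_2n-2\log_2\log_2n-O(1)$? And does the largest admissible $\Delta$ remain asymptotic to the clique number for all $p\ge1/2$ with $n(1-p)\to\infty$?

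Finally, our proofs rely on cancellation, which an adversary can destroy by deleting a constant proportion of the edges. They therefore give no bounds on size Ramsey numbers, one of the motivations in~\cite{CFNS}.

\end{document}
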